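\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathfrak X}
\newcommand{\eps}{\epsilon}

\subjclass[2020]{Primary 37D35, 37C45; Secondary 37B40, 37B65}
\keywords{skew product, fiber Bowen entropy, variational principle, shadowing, fiber specification}
\title{A variational principle on every fiber of a skew product transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Liu and X.~Liu computed the Bowen entropy of Birkhoff level sets on almost every fiber of a skew product that is Anosov and topologically mixing on fibers over a uniquely ergodic base. We prove a variational principle that holds on every fiber, over any compact base and without mixing, for every set defined by the asymptotics of empirical measures. Under mixing on fibers, or just fiber specification, we obtain an explicit formula for the level sets on every fiber in terms of the scaling limits of the base orbit. The formula of Liu and Liu turns out to hold, for all observables and all levels at once, exactly over the generic points of the base measure. The results cover Bowen and packing pressure and Banach valued observables, and they need no expansiveness.
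\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper studies Birkhoff level sets inside one arbitrary fiber of a skew product.

\subsection{Motivation}
For a map with specification, Takens and Verbitskiy \cite{TV} showed that the Bowen entropy \cite{Bo} of the set where the Birkhoff averages of $\varphi$ tend to $\alpha$ is the supremum of the entropies of invariant measures with $\int\varphi\,d\mu=\alpha$. There are versions for pressure \cite{Th}, Banach valued observables \cite{FLP}, saturated sets \cite{PS} and packing entropy \cite{ZCC}. Level sets of maps with shadowing are studied in \cite{FKOT}.

For driven systems, Feng and Shu \cite{FS} treated the product of an ergodic map with a full shift. Liu and Liu \cite[Theorem 2]{LL} considered skew products that are Anosov and topologically mixing on fibers over a uniquely ergodic base. For each continuous $\varphi$ and each admissible $\alpha$ they proved
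\begin{equation}\label{LL}
h_{top}(F,K_{\varphi,\alpha}(\omega),\omega)=\max\Big\{h_\mu(F):\ \mu\text{ invariant},\ \int\varphi\,d\mu=\alpha\Big\}
\end{equation}
for almost every $\omega$. Nan \cite{Na} recently obtained such a formula over measurable ergodic bases, for each $\alpha$ and almost every $\omega$, assuming that the entropy is upper semicontinuous and the pressure is differentiable. Liu, Zhou and Zhou \cite{LZZ} derived quenched large deviation estimates from an almost sure fiber specification property. For weighted averages on shift spaces, Fan \cite{Fa} and B\'ar\'any, Rams and Shi \cite{BRS} treat typical weights, and also individual weights under regularity assumptions such as unique ergodicity or the existence of frequencies.

We ask what happens over an individual base point about which nothing is assumed. Its orbit need not equidistribute for any measure, so the ergodic theorems behind \eqref{LL} are not available. We find the answer for every base point. We also show that a variational principle remains true when mixing is dropped.

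\subsection{Settings of system and tracing properties}
Let $\Omega$ and $M$ be compact metric spaces, $\theta:\Omega\to\Omega$ a homeomorphism and $(\omega,x)\mapsto F_\omega x\in M$ a continuous map. Put $X=\Omega\times M$, $\Theta(\omega,x)=(\theta\omega,F_\omega x)$ and $\Theta^n(\omega,x)=(\theta^n\omega,F^n_\omega x)$. Let $\pi:X\to\Omega$ be the projection. We write $I_\Theta$ and $I_\theta$ for the sets of invariant Borel probability measures, $\pi\mu$ for the marginal of $\mu$, and $\mu(f)=\int f\,d\mu$. The hypotheses of \cite{LL} are the following.
\begin{itemize}
\item[(C.1)] $\theta$ is uniquely ergodic.
\item[(C.2)] \emph{Anosov on fibers.} $M$ is a connected closed Riemannian manifold, $\omega\mapsto F_\omega\in\mathrm{Diff}^2(M)$ is continuous, and there is a continuous invariant splitting $T_xM=E^s_{(\omega,x)}\oplus E^u_{(\omega,x)}$ with $\|DF_\omega|_{E^s}\|\le\lambda$ and $\|(DF_\omega|_{E^u})^{-1}\|\le\lambda$ for a constant $\lambda<1$.
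\item[(C.3)] \emph{Mixing on fibers.} For nonempty open $U,V\subset M$ there is $N$ such that $F^n_\omega U\cap V\ne\emptyset$ for all $n\ge N$ and all $\omega$.
\end{itemize}
We say that \emph{fiber specification holds at $\omega$} if for each $\eps>0$ there is $s\in\mathbb N$ with the following property. Given finitely many integer intervals $[a_j,b_j]\subset[0,\infty)$ with $a_{j+1}>b_j+s$, and points $x_j\in M$, some $x$ satisfies $d_M(F^i_\omega x,F^{i-a_j}_{\theta^{a_j}\omega}x_j)<\eps$ for all $j$ and all $i\in[a_j,b_j]$. We call $\Theta$ \emph{fiber-expansive} if all $F_\omega$ are homeomorphisms and there is $\eta>0$ such that $\sup_{n\in\mathbb Z}d_M(F^n_\omega x,F^n_\omega y)<\eta$ forces $x=y$.

We use two facts from \cite{LL}, neither of which needs (C.1). First, (C.2) implies fiber-expansiveness \cite[Lemma 3.3]{LL}. Second, (C.2) and (C.3) imply fiber specification at every $\omega$ \cite[Theorem 1]{LL}.

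Our hypotheses concern a single $\omega$. For a sequence $\xi=(x_i)_{i\ge0}$ in $M$ put $e_i=d_M(F_{\theta^i\omega}x_i,x_{i+1})$. A point $x$ \emph{traces} $\xi$ if $\frac1n\sum_{i<n}d_M(F^i_\omega x,x_i)\to0$. Consider the following two properties of $\omega$.
\begin{itemize}
\item[(T)] Every sequence with $e_i\to0$ is traced by some point.
\item[(AT)] Every sequence with $\frac1n\sum_{i<n}e_i\to0$ is traced by some point.
\end{itemize}
Property (AT) is the fiber form of the asymptotic average shadowing property \cite{Gu}. Property (T) is weaker than (AT) and weaker than limit shadowing.

\begin{lemma}\label{trace}
\textup{(a)} Under \textup{(C.2)}, every $\omega$ satisfies \textup{(T)}.

\textup{(b)} Fiber specification at $\omega$ implies \textup{(AT)} at $\omega$. In particular, under \textup{(C.2)} and \textup{(C.3)}, every $\omega$ satisfies \textup{(AT)}.
\end{lemma}

For a single map both statements are known, see \cite{Pi,KKO}. All lemmas are proved in Section \ref{lemmas}.

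\subsection{Fiber pressure and fiber entropy}
Fix $\omega\in\Omega$ and $\psi\in C(X)$. Write $S_n\psi=\sum_{i<n}\psi\circ\Theta^i$ and
\[
B_n(\omega,y,r)=\{x\in M:\ d_M(F_\omega^ix,F_\omega^iy)<r\text{ for }0\le i<n\}.
\]
For $Z\subset M$ let
\[
m(Z,s,N,r)=\inf\sum_j e^{-sn_j+S_{n_j}\psi(\omega,y_j)},\qquad R_n(Z,r)=\inf\sum_j e^{S_n\psi(\omega,y_j)}.
\]
The first infimum runs over countable covers of $Z$ by balls $B_{n_j}(\omega,y_j,r)$ with $n_j\ge N$. The second runs over finite covers by balls $B_n(\omega,y_j,r)$. Define
\begin{align*}
P^B_r(Z)&=\inf\{s:\ \lim_{N\to\infty}m(Z,s,N,r)=0\},\\
P^P_r(Z)&=\inf\Big\{\sup_j\limsup_{n\to\infty}\tfrac1n\log R_n(Z_j,r):\ Z\subset\textstyle\bigcup_{j\ge1}Z_j\Big\}.
\end{align*}
Both increase as $r$ decreases. Their limits $P^B(Z)$ and $P^P(Z)$ as $r\to0$ are the \emph{fiber Bowen pressure} and the \emph{fiber packing pressure} of $Z$ over $\omega$. For $\psi=0$, $P^B(Z)$ is the entropy $h_{top}(F,Z,\omega)$ of \cite{LL}, and $P^P(Z)$ is a fiber version of packing entropy \cite{FH}, defined here as a regularized upper capacity. The empty set has pressure $-\infty$, and $\sup\emptyset=-\infty$.

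We regard a finite Borel partition $\cP$ of $M$ as a partition of $X$, and put $\cP^L=\bigvee_{i<L}\Theta^{-i}\cP$. For $\mu\in I_\Theta$ the fiber entropy is $h_\mu(F)=\sup_\cP h_\mu(F,\cP)$, where
\[
h_\mu(F,\cP)=\lim_{L\to\infty}\tfrac1LH_\mu(\cP^L|\pi)=\inf_L\tfrac1LH_\mu(\cP^L|\pi)
\]
and $H_\mu(\cdot|\pi)$ is the entropy conditioned on the base.

Nonexpansive systems require an entropy at a given scale. For each $\eps>0$ fix a finite set $E_\eps\subset M$ whose open $\eps$-balls cover $M$. For $u\in[\eps,2\eps]$ put $c_u(x)=\{p\in E_\eps:d_M(x,p)<u\}$, and let $\cP_u$ be the partition of $M$ into level sets of $c_u$. Define
\[
h^\eps_\mu(F)=\frac1\eps\int_\eps^{2\eps}h_\mu(F,\cP_u)\,du,\qquad
g_\eps(\mu)=h^\eps_\mu(F)+\mu(\psi),\qquad g(\mu)=h_\mu(F)+\mu(\psi).
\]

\begin{lemma}\label{scale}
The function $g_\eps$ is bounded, affine and upper semicontinuous on $I_\Theta$. Moreover $g_\eps\le g$, and $g_\eps\to g$ pointwise as $\eps\to0$. If $\Theta$ is fiber-expansive, then $g_\eps=g$ for all small $\eps$.
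\end{lemma}

\subsection{Statistical sets and profiles}
Let $T$ be a continuous map of a compact metric space $Y$. Fix a dense sequence $(f_j)_{j\ge1}$ in the unit ball of $C(Y)$. The norm $\|\sigma\|=\sum_j2^{-j}|\sigma(f_j)|$ induces the weak$^*$ topology on the space $Pr(Y)$ of probability measures. For a finite set $J$ of times put $\E_J(y)=\frac1{|J|}\sum_{i\in J}\delta_{T^iy}$, and put $\E_n=\E_{[0,n)}$. Let $V(y)$ be the set of limit points of $\E_n(y)$. The point $y$ is \emph{generic} for $\nu$ if $V(y)=\{\nu\}$.

Call $Z\subset M$ \emph{statistical over $\omega$} if
\[
x\in Z\ \text{ and }\ \|\E_n(\omega,x)-\E_n(\omega,x')\|\to0\quad\Longrightarrow\quad x'\in Z.
\]
Irregular sets and saturated sets are statistical. So are the level sets
\[
K_{\varphi,\alpha}(\omega)=\{x\in M:\ \tfrac1nS_n\varphi(\omega,x)\to\alpha\},
\]
where $\varphi$ is a continuous map from $X$ to a Banach space.

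The set $V(\omega)$ carries too little information to describe $K_{\varphi,\alpha}(\omega)$; see Section \ref{ex1}. We use a finer object. A \emph{path} is a Borel map $\gamma:[0,1]\to Pr(Y)$, identified with the measure $d\gamma_s\,ds$ on $[0,1]\times Y$. The paths are exactly the probability measures with Lebesgue first marginal, so they form a compact metrizable space. Put
\[
\gamma^{y,N}_s=\delta_{T^{\lfloor sN\rfloor}y}.
\]
A \emph{profile} of $y$ is a limit point of $\gamma^{y,N}$ as $N\to\infty$, and $\T(y)$ is the set of profiles. Thus $\gamma_s$ describes the statistics of the orbit near time $sN$. It is invariant for almost every $s$ (Lemma \ref{profile}).

\subsection{Main results}
The first theorem assumes neither mixing nor anything about the base.

\begin{theorem}\label{A}
Let $\omega$ satisfy \textup{(T)}, let $\psi\in C(X)$, and let $Z\subset M$ be statistical over $\omega$. Then
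\[
P^B(Z)=\sup_{\eps>0}\ \sup_{x\in Z}\ \inf_{\mu\in V(\omega,x)}g_\eps(\mu),\qquad
P^P(Z)=\sup_{x\in Z}\ \sup_{\mu\in V(\omega,x)}g(\mu).
\]
In particular, under \textup{(C.2)} alone, for every $\omega\in\Omega$ and every set $Z$ that is statistical over $\omega$,
\[
h_{top}(F,Z,\omega)=\sup_{x\in Z}\ \inf_{\mu\in V(\omega,x)}h_\mu(F).
\]
\end{theorem}

With mixing, the answer for level sets can be read from the base orbit. For $\nu\in I_\theta$ put
\[
\Sigma(\nu)=\sup\Big\{g(\mu):\ \mu\in I_\Theta,\ \pi\mu=\nu,\ \int\varphi\,d\mu=\alpha\Big\},
\]
and define $\Sigma_\eps(\nu)$ in the same way with $g_\eps$ in place of $g$.

\begin{theorem}\label{B}
Let $\omega$ satisfy \textup{(AT)}. Let $\psi\in C(X)$, let $\varphi$ be a continuous map from $X$ to a Banach space, and let $\alpha$ be a point of that space. Then $K_{\varphi,\alpha}(\omega)\neq\emptyset$ if and only if every $\gamma\in\T(\omega)$ satisfies $\Sigma(\gamma_s)>-\infty$ for almost every $s$. In that case
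\[
P^B(K_{\varphi,\alpha}(\omega))=\sup_{\eps>0}\inf_{\gamma\in\T(\omega)}\int_0^1\Sigma_\eps(\gamma_s)\,ds,\qquad
P^P(K_{\varphi,\alpha}(\omega))=\sup_{\gamma\in\T(\omega)}\int_0^1\Sigma(\gamma_s)\,ds.
\]
If $\Theta$ is fiber-expansive, the first formula becomes
\begin{equation}\label{exp}
P^B(K_{\varphi,\alpha}(\omega))=\inf_{\gamma\in\T(\omega)}\int_0^1\Sigma(\gamma_s)\,ds.
\end{equation}
Under \textup{(C.2)} and \textup{(C.3)}, all of these conclusions hold for every $\omega\in\Omega$.
\end{theorem}

Formula \eqref{exp} can fail without expansiveness; see Section \ref{ex2}. Over a generic point no scale is needed.

\begin{corollary}\label{C1}
Let $\omega$ satisfy \textup{(AT)} and let $\nu\in I_\theta$, ergodic or not. The equalities
\[
P^B(K_{\varphi,\alpha}(\omega))=P^P(K_{\varphi,\alpha}(\omega))=\Sigma(\nu)
\]
hold for all $\varphi,\alpha,\psi$ if and only if $\omega$ is generic for $\nu$. In particular, under \textup{(C.1)--(C.3)}, formula \eqref{LL} holds for every $\omega$, every $\varphi$ and every $\alpha\in\{\mu(\varphi):\mu\in I_\Theta\}$.
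\end{corollary}

So, under (C.2) and (C.3), every ergodic measure on the base has a single null set of exceptional fibers, common to all observables and levels.

\begin{corollary}\label{C2}
Let $\omega$ satisfy \textup{(AT)} and be generic for $\nu$. Let $\mathcal K$ be a nonempty compact connected subset of $\{\mu\in I_\Theta:\pi\mu=\nu\}$. Then the set $\{x:V(\omega,x)=\mathcal K\}$ is nonempty. Its Bowen pressure is $\sup_\eps\inf_{\mathcal K}g_\eps$ and its packing pressure is $\sup_{\mathcal K}g$. In particular, for each $\mu\in I_\Theta$ with $\pi\mu=\nu$, the $\mu$-generic points over $\omega$ form a set of Bowen entropy $h_\mu(F)$.
\end{corollary}

For direct products, the existence of generic or quasi-generic lifts goes back to Kamae \cite{Ka}; see also \cite{DW,Do2}. For a single map with asymptotic average shadowing, the existence of generic points is studied in \cite{KLO}.

Our upper bound is a fiber version of Bowen's counting argument \cite[Theorem 2]{Bo}. The lower bound replaces the Moran constructions of \cite{TV,LL} by a random pseudo-orbit. Its pieces are sampled from invariant measures, conditioned to begin and end near a given orbit. This conditioning costs almost no entropy and removes the need for mixing. Three devices are borrowed. Averaging over the offset of blocks comes from Misiurewicz's proof of the variational principle. Smoothing the entropy function is in the spirit of entropy structures \cite{Do}. Space-time empirical measures are familiar from sample path large deviations.

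Two limitations should be noted. We do not treat merely measurable bases, so our results do not contain those of \cite{Na}. We also do not remove (C.3) from Theorem \ref{B}; Section \ref{ex3} shows that this would prove the transitivity of all Anosov diffeomorphisms.

Section \ref{examples} contains examples and Section \ref{prelim} contains preliminary lemmas. The main results are proved in Section \ref{proofs}, and the lemmas in Section \ref{lemmas}.

\section{Examples}\label{examples}
In this section $\psi=0$, and $\mathbf t$ denotes the constant sequence with value $t$.

\subsection{Weighted averages}\label{ex1}
Any bounded sequence of weights is a point $\omega$ of a shift space over a compact interval. Taking $F_\omega=T$ and $\varphi(\omega,x)=\omega_0f(x)$, Theorem \ref{B} gives the spectrum of $\frac1n\sum_{i<n}\omega_if(T^ix)$ for every such sequence and every map $T$ with specification.

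For instance, let $T$ be a hyperbolic automorphism of $\mathbb T^2$ and let $\Omega=\{1,2\}^{\mathbb Z}$. Then (C.2) and (C.3) hold. Choose a continuous $f$ whose integrals against $T$-invariant measures fill exactly $[0,1]$, and put $\mathsf h(\beta)=\max\{h_m(T):m(f)=\beta\}$.

Let $\omega_i=1$ if $4^k\le i<2\cdot4^k$ for some $k\ge0$, and let $\omega_i=2$ otherwise. The profiles of $\omega$ take only the values $\delta_{\mathbf 1}$ and $\delta_{\mathbf 2}$. The time they spend at $\delta_{\mathbf 1}$ ranges over $[\frac13,\frac23]$. So $K_{\varphi,\alpha}(\omega)\ne\emptyset$ exactly for $\alpha\in[0,1]$, and then
\[
h_{top}(F,K_{\varphi,\alpha}(\omega),\omega)=\tfrac23\min\{\mathsf h(\alpha),\mathsf h(\tfrac\alpha2)\}+\tfrac13\max\{\mathsf h(\alpha),\mathsf h(\tfrac\alpha2)\}.
\]
For the packing entropy, the two coefficients are exchanged.

Now build $\omega'$ from consecutive words of lengths $1,2,3,\dots$. The $k$-th word consists of $\lfloor kp_k\rfloor$ ones followed by twos, where $p_k=\frac12+\frac16\sin\log\log(k+2)$. The profiles of $\omega'$ are the constant paths $p\delta_{\mathbf 1}+(1-p)\delta_{\mathbf 2}$ with $p\in[\frac13,\frac23]$. Hence $V(\omega')=V(\omega)$. However, $K_{\varphi,\alpha}(\omega')\ne\emptyset$ exactly for $\alpha\in[0,\frac43]$. So the spectrum is not determined by $V(\omega)$.

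\subsection{A nonexpansive system}\label{ex2}
Let $\Omega=M=[0,1]^{\mathbb Z}$, and let $\theta$ and every $F_\omega$ be the shift. Fiber specification holds. Take
\[
\omega_i=\sin^2\log\log(|i|+3),\qquad \varphi(\omega,x)=\omega_0\,x_0\,|x_0-\omega_0|,\qquad\alpha=0.
\]
The profiles of $\omega$ are the constant paths $\delta_{\mathbf t}$ with $t\in[0,1]$. For $t>0$, the measures in the definition of $\Sigma(\delta_{\mathbf t})$ are those carried by $\{\mathbf t\}\times\{0,t\}^{\mathbb Z}$. So $\Sigma(\delta_{\mathbf t})=\log2$ for $t>0$, while $\Sigma(\delta_{\mathbf 0})=\infty$. The right side of \eqref{exp} is therefore $\log 2$.

On the other hand, as $t\to0$ the set $\{0,t\}^{\mathbb Z}$ lies in one atom of $\cP_u$ for all $u$ outside a set whose measure tends to $0$. Thus $\Sigma_\eps(\delta_{\mathbf t})\to0$ for each $\eps$. By Theorem \ref{B}, the level set has Bowen entropy $0$.

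\subsection{The role of mixing}\label{ex3}
Let $\Omega$ be a point, and suppose that $F_\omega$ is a nontransitive Anosov diffeomorphism. It has at least two basic sets, and each forward orbit converges to one of them. Let $\varphi$ equal $0$ on one basic set and $1$ on the others. Then $K_{\varphi,1/2}(\omega)$ is empty, although some invariant measure has $\mu(\varphi)=\frac12$. So Theorem \ref{B} under (C.2) alone would imply that every Anosov diffeomorphism is transitive. As far as we know, this is an open problem.

\section{Preliminary Lemmas}\label{prelim}
\subsection{Profiles}
For paths $\gamma,\gamma'$ put $D(\gamma,\gamma')=\max_{0\le t\le1}\|\int_0^t(\gamma_s-\gamma'_s)\,ds\|$.

\begin{lemma}\label{profile}
\textup{(a)} If $\gamma^j\to\gamma$, then $D(\gamma^j,\gamma)\to0$. Moreover $\inf_{\gamma\in\T(y)}D(\gamma^{y,N},\gamma)\to0$.

\textup{(b)} If $\gamma\in\T(y)$, then $\frac1t\int_0^t\gamma_s\,ds\in V(y)$ for $0<t\le1$, and $\gamma_s$ is invariant for almost every $s$. Also $V(y)=\{\int_0^1\gamma_s\,ds:\gamma\in\T(y)\}$. If $y$ is generic for $\nu$, its only profile is the constant path $\nu$.

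\textup{(c)} The projection $\pi$ maps $\T(\omega,x)$ onto $\T(\omega)$.
\end{lemma}

\begin{lemma}\label{jensen}
Let $C\subset Pr(Y)$ be compact and convex, and let $G:C\to\mathbb R$ be bounded, concave and upper semicontinuous. If a path $\gamma$ takes its values in $C$, then
\[
G\Big(\int_0^1\gamma_s\,ds\Big)\ge\int_0^1G(\gamma_s)\,ds.
\]
Equality holds if $G$ is affine.
\end{lemma}

\subsection{A counting estimate}
\begin{lemma}\label{count}
Let $\mu\in I_\Theta$ and $t>g_\eps(\mu)$. There are an open neighborhood $U$ of $\mu$ in $Pr(X)$ and a constant $c$ such that, for all $\omega$ and $n$,
\[
R_n(\{x:\E_n(\omega,x)\in U\},4\eps)\le ce^{nt}.
\]
\end{lemma}

\section{Proof of Main results}\label{proofs}
Throughout this section $\omega$ and $\psi$ are fixed, and $\omega_i=\theta^i\omega$.

\subsection{Upper estimates}
No hypothesis on $\omega$ or $Z$ is needed here.

\begin{proposition}\label{upper}
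For every $Z\subset M$ and $\eps>0$,
\[
P^B_{4\eps}(Z)\le\sup_{x\in Z}\inf_{V(\omega,x)}g_\eps,\qquad P^P_{4\eps}(Z)\le\sup_{x\in Z}\sup_{V(\omega,x)}g_\eps.
\]
\end{proposition}
\begin{proof}
Given $t$, cover $\{\mu\in I_\Theta:g_\eps(\mu)<t\}$ by countably many open sets $U_j$ from Lemma \ref{count}, with constants $c_j$. Put $Z_{j,n}=\{x:\E_n(\omega,x)\in U_j\}$.

Suppose that $t$ exceeds the first supremum. Then each $x\in Z$ lies, for some $j$, in $Z_{j,n}$ for infinitely many $n$. So $Z\subset\bigcup_j\bigcup_{n\ge N_j}Z_{j,n}$ for any choice of integers $N_j\ge N$. For $s>t$ this gives
\[
m(Z,s,N,4\eps)\le\sum_j\sum_{n\ge N_j}c_je^{(t-s)n}.
\]
The right side can be made arbitrarily small. Hence $P^B_{4\eps}(Z)\le t$.

Suppose that $t$ exceeds the second supremum. For $x\in Z$, the compact set $V(\omega,x)$ is covered by finitely many $U_j$. So $x$ lies in one of the countably many sets $\bigcap_{n\ge N}\bigcup_{j\le N}Z_{j,n}$, $N\ge1$. On each of these sets, $R_n(\cdot,4\eps)\le(c_1+\dots+c_N)e^{nt}$ for $n\ge N$. Hence $P^P_{4\eps}(Z)\le t$.
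\end{proof}

\subsection{Lower estimates}
A \emph{schedule} consists of integers $0=n_0<n_1<\cdots$ and measures $\mu_k\in I_\Theta$ such that the \emph{windows} $J_k=[n_k,n_{k+1})\cap\mathbb Z$ satisfy $|J_k|\to\infty$ and $|J_k|/n_k\to0$. We put
\[
\bar\mu_n=\frac1n\sum_k|J_k\cap[0,n)|\,\mu_k\in I_\Theta.
\]
We first find a schedule that is nearly optimal for all large $n$ at once. Then we realize it by many orbits.

\subsubsection{Choice of a schedule}
Let $\Pi:X\to Y$ be either $\pi$, with $Y=\Omega$, or the identity, with $Y=X$. Fix $\eps>0$ and a closed convex set $C\subset I_\Theta$. For $\nu\in\Pi C$ put
\[
G(\nu)=\max\{g_\eps(\mu):\ \mu\in C,\ \Pi\mu=\nu\}.
\]
By Lemma \ref{scale} and compactness, $G$ is bounded, concave and upper semicontinuous on $\Pi C$.

\begin{proposition}\label{select}
Let $y\in Y$, and suppose that every $\gamma\in\T(y)$ satisfies $\gamma_s\in\Pi C$ for almost every $s$. Let $\gamma^*\in\T(y)$. There is a schedule with $\mu_k\in C$ and $\|\E_{J_k}(y)-\Pi\mu_k\|\to0$ such that
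\[
\liminf_{n\to\infty}g_\eps(\bar\mu_n)\ge\inf_{\gamma\in\T(y)}\int_0^1G(\gamma_s)\,ds,\qquad
\limsup_{n\to\infty}g_\eps(\bar\mu_n)\ge\int_0^1G(\gamma^*_s)\,ds.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{profile}(a), we can choose $\gamma^N\in\T(y)$ such that $D(\gamma^{y,N},\gamma^N)\to0$ and $\gamma^N=\gamma^*$ for infinitely many $N$. The sequence
\[
\varrho(n)=\max\Big\{\frac1n,\ \sup_{N\ge n}D(\gamma^{y,N},\gamma^N)\Big\}
\]
decreases to $0$. Put $n_0=0$ and $n_1=1$. For $k\ge1$ put
\[
\delta_k=\varrho(n_k)^{1/3},\qquad n_{k+1}=n_k+\lceil\delta_kn_k\rceil.
\]
Then $|J_k|\ge n_k^{2/3}$ and $|J_k|/n_k\to0$.

Fix $\tau\in(0,1)$, and let $k,N$ satisfy $\tau N\le n_k<n_{k+1}\le N$. Let $\nu_{N,k}\in\Pi C$ be the average of $\gamma^N_s$ over $s\in[n_k/N,n_{k+1}/N]$. The same average of $\gamma^{y,N}_s$ equals $\E_{J_k}(y)$. Since $\varrho(N)\le\delta_k^3$ and $|J_k|\ge\delta_k\tau N$, we have
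\begin{equation}\label{win}
\|\E_{J_k}(y)-\nu_{N,k}\|\le\frac{2N\varrho(N)}{|J_k|}\le\frac{2\delta_k^2}{\tau}\le\delta_k.
\end{equation}
The last inequality holds once $N$ is large in terms of $\tau$.

Take $\tau=\frac12$ and $N=n_{k+1}$ in \eqref{win}. It shows that the compact set
\[
C_k=\{\mu\in C:\ \|\E_{J_k}(y)-\Pi\mu\|\le\delta_k\}
\]
is nonempty for all large $k$. For these $k$, let $\mu_k$ maximize $g_\eps$ on $C_k$. Choose the remaining $\mu_k$ arbitrarily in $C$.

Return to a general $\tau$. For large $N$, and $k$ as above, \eqref{win} and Lemma \ref{jensen} give
\[
g_\eps(\mu_k)\ge G(\nu_{N,k})\ge\frac N{|J_k|}\int_{n_k/N}^{n_{k+1}/N}G(\gamma^N_s)\,ds.
\]
These windows cover all of $[0,N)$ except for $(\tau+o(1))N$ times. Since $g_\eps$ is affine, summation yields
\[
g_\eps(\bar\mu_N)\ge\int_0^1G(\gamma^N_s)\,ds-2(\tau+o(1))\sup|g_\eps|.
\]
As $\tau$ is arbitrary, both inequalities follow.
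\end{proof}

\subsubsection{Realization of a schedule}
\begin{proposition}\label{realize}
Let a schedule be given, and assume one of the following.
\begin{itemize}
\item[(A)] $\omega$ satisfies \textup{(T)}, and $\|\E_{J_k}(\omega,x^*)-\mu_k\|\to0$ for some $x^*\in M$.
\item[(B)] $\omega$ satisfies \textup{(AT)}, and $\|\E_{J_k}(\omega)-\pi\mu_k\|\to0$.
\end{itemize}
Then $\X=\{x:\|\E_n(\omega,x)-\bar\mu_n\|\to0\}$ is nonempty. For every $\eps>0$,
\[
P^B(\X)\ge\liminf_{n\to\infty}g_\eps(\bar\mu_n),\qquad P^P(\X)\ge\limsup_{n\to\infty}g_\eps(\bar\mu_n).
\]
\end{proposition}
\begin{proof}
In case (B) let $x^*$ be any point of $M$. Put $x^*_i=F^i_\omega x^*$ and $z_i=(\omega_i,x_i^*)$. Fix $\eps$. Let $A$ be the set of subsets of $E_\eps$, and put $a=\log\#A$. The proof has five steps.

\emph{Step 1. Labels.} For each $m\ge1$ make the following three choices.
\begin{itemize}
\item A finite continuous partition of unity $\mathcal A_m$ on $M$. In case (A), its members have supports of diameter at most $1/m$. In case (B), $\mathcal A_m=\{1\}$.
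\item An integer $L_m\ge m(2+\log\#\mathcal A_m)$.
\item A finite continuous partition of unity $\mathcal Q_m$ on $\Omega$ such that any $\omega',\omega''$ in the support of one member satisfy $d_\Omega(\theta^j\omega',\theta^j\omega'')\le1/m$ for $0\le j\le L_m$.
\end{itemize}
For $\ell=(q,b,b')\in\mathcal Q_m\times\mathcal A_m\times\mathcal A_m$ define
\[
\chi_\ell(\omega',x)=q(\omega')\,b(x)\,b'(F^{L_m}_{\omega'}x).
\]
Let $\Lambda_m$ be the set of \emph{labels} $\ell$ with $\chi_\ell\not\equiv0$. Then $(\chi_\ell)_{\ell\in\Lambda_m}$ is a continuous partition of unity on $X$. In case (B), these functions depend only on the base coordinate. So in both cases, for fixed $m$,
\[
\Delta(k,m):=\sum_{\ell\in\Lambda_m}\Big|\frac1{|J_k|}\sum_{i\in J_k}\chi_\ell(z_i)-\mu_k(\chi_\ell)\Big|\longrightarrow0\qquad(k\to\infty).
\]
Hence we can let $m=m(k)$ tend to infinity so slowly that, for all $k\ge k_0$ and with $L=L_{m(k)}$,
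\begin{equation}\label{slow}
\Delta(k,m)\le\frac1m,\qquad mL^2\le|J_k|,\qquad L^4\le n_k.
\end{equation}
Whenever we work in the window $J_k$, the letters $m$ and $L$ denote these values.

For $\ell\in\Lambda_m$ put $\mu_k^\ell=\chi_\ell\mu_k/\mu_k(\chi_\ell)$ if $\mu_k(\chi_\ell)>0$. Otherwise let $\mu_k^\ell$ be a point mass in $\{\chi_\ell>0\}$. In either case $\mu_k^\ell$ is carried by $\{\chi_\ell>0\}$, and $\mu_k(\chi_\ell)\mu_k^\ell=\chi_\ell\mu_k$.

\emph{Step 2. A random sequence.} For $k\ge k_0$, cut $J_k$ into consecutive \emph{cells} of length $L^2$ and a remainder of length less than $L^2$. In a cell $I=[t,t+L^2)$, draw an offset $\rho$ uniformly from $\{0,\dots,L-1\}$. The \emph{blocks} of $I$ are the $L-1$ intervals $[i,i+L)$ with $i=t+\rho+jL$ and $0\le j\le L-2$.

For each block $[i,i+L)$, independently, draw a label $\ell$ with probability $\chi_\ell(z_i)$. Then draw a point $\zeta=(\omega',x')$ with law $\mu_k^\ell$, and put
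\[
x_{i+j}=F^j_{\omega'}x'\qquad(0\le j<L).
\]
At every time $i$ outside the blocks put $x_i=x^*_i$. Different cells are treated independently. This defines a random sequence $\xi=(x_i)$, whose law we denote by $\mathbb P$.

Let $J_k^\circ$ consist of the first $L(L-1)$ times of each cell of $J_k$. Each time in $J^\circ_k$ starts a block with probability $1/L$, and no other time does. Exactly $|J_k\setminus J_k^\circ|$ times of $J_k$ lie outside blocks. By \eqref{slow},
\begin{equation}\label{waste}
|J_k\setminus J_k^\circ|\le|J_k|/L+L^2\le2|J_k|/m.
\end{equation}
Consider a function $\Phi:\Lambda_m\to[-cL,cL]$. The expected sum of $\Phi$ over the labels of the blocks of $J_k$ is $\frac1L\sum_{i\in J_k^\circ}\sum_\ell\chi_\ell(z_i)\Phi(\ell)$. So \eqref{slow} and \eqref{waste} give
\begin{equation}\label{avg}
\Big|\,\mathbb E\sum_{\text{blocks of }J_k}\Phi(\ell)-\frac{|J_k|}L\sum_{\ell\in\Lambda_m}\mu_k(\chi_\ell)\Phi(\ell)\Big|\le\frac{3c|J_k|}m.
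\end{equation}

\emph{Step 3. The sequence is traced.} Almost surely, every block has $\chi_\ell(z_i)>0$ and $\chi_\ell(\zeta)>0$. Therefore
\begin{equation}\label{base}
d_\Omega(\theta^j\omega',\omega_{i+j})\le1/m\qquad(0\le j\le L).
\end{equation}
Put $\kappa_m=\sup\{d_M(F_{\omega_1'}x,F_{\omega_2'}x):x\in M,\ d_\Omega(\omega_1',\omega_2')\le1/m\}$. This tends to $0$ as $m\to\infty$, and
\begin{equation}\label{err}
d_M(F_{\omega_{i+j}}x_{i+j},F^{j+1}_{\omega'}x')\le\kappa_m\qquad(0\le j<L).
\end{equation}
In particular $e_t\le\kappa_m$ when $t$ and $t+1$ lie in the same block. The other times $t$ have density zero, by \eqref{waste}, $L\to\infty$ and $|J_k|/n_k\to0$. So $\frac1n\sum_{t<n}e_t\to0$, which is what (AT) requires in case (B).

In case (A) we also have $d_M(x',x^*_i)\le1/m$ and $d_M(F^L_{\omega'}x',x^*_{i+L})\le1/m$. Suppose that $t$ and $t+1$ do not lie in a common block. Then $t$ ends a block or lies outside the blocks. By \eqref{err},
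\[
d_M(F_{\omega_t}x_t,x^*_{t+1})\le\kappa_m+1/m.
\]
Likewise $t+1$ starts a block or lies outside the blocks. So $d_M(x_{t+1},x^*_{t+1})\le1/m'$, where $m'$ is the parameter of the window containing $t+1$. Hence $e_t\to0$, which is what (T) requires.

In both cases, for almost every $\xi$ we can choose a point $x(\xi)$ that traces $\xi$. We do not need this choice to be measurable.

\emph{Step 4. Three laws of large numbers.} Let $W_I$ be independent random variables, indexed by the cells, with $\mathbb EW_I^2\le c|I|^2$. By \eqref{slow}, $|I|\le(\max I)^{1/2}$. Hence
\[
\sum_I\frac{|I|^2}{(\max I)^2}\le\sum_I\frac{|I|}{(\max I)^{3/2}}\le\sum_{n\ge1}n^{-3/2}<\infty.
\]
Kolmogorov's strong law therefore gives
\begin{equation}\label{lln}
\sum_{I\subset[0,n)}(W_I-\mathbb EW_I)=o(n)\quad\text{almost surely.}
\end{equation}
We apply this three times.

(i) Let $f\in C(X)$ and $W_I=\sum_{i\in I}f(\omega_i,x_i)$. By \eqref{base}, the sum of $f(\omega_i,x_i)$ over a block equals $S_Lf(\zeta)+o(L)$, uniformly as $k\to\infty$. Apply \eqref{avg} to $\Phi(\ell)=\mu_k^\ell(S_Lf)$. By invariance, $\sum_\ell\mu_k(\chi_\ell)\Phi(\ell)=L\mu_k(f)$. Together with \eqref{waste}, this gives
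\[
\sum_{I\subset J_k}\mathbb EW_I=|J_k|(\mu_k(f)+o(1)).
\]
The times outside cells have density zero, and $|J_k|/n_k\to0$. So \eqref{lln} shows that $\frac1n\sum_{i<n}f(\omega_i,x_i)-\bar\mu_n(f)\to0$ almost surely. Use this for the countably many functions defining $\|\cdot\|$. Since $x(\xi)$ traces $\xi$, we obtain
\begin{equation}\label{stat}
x(\xi)\in\X\quad\text{almost surely.}
\end{equation}
In particular $\X\neq\emptyset$.

(ii) Give each cell $I$ a parameter $u_I$, uniformly distributed in $[\eps,2\eps]$. These parameters are independent of each other and of the choices in Step 2. Put $w_I=(c_{u_I}(x_i))_{i\in I}\in A^I$. Let $p_I(\cdot|u)$ be the law of $w_I$ given $u_I=u$, and put
\[
W_I=-\log p_I(w_I|u_I)\ge0.
\]
The event $W_I>a|I|+t$ has probability at most $e^{-t}$. So the moment condition for \eqref{lln} holds.

We have $\mathbb EW_I=H(w_I|u_I)$, and this can only decrease if we also condition on the offset and the labels. After that conditioning the blocks are independent. The word on a block records the atom of $\cP_{u_I}^L$ containing a point with law $\mu_k^\ell$. Thus
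\[
\mathbb EW_I\ge\mathbb E\sum_{\text{blocks of }I}\Phi(\ell),\qquad\text{where }\ \Phi(\ell)=\frac1\eps\int_\eps^{2\eps}H_{\mu_k^\ell}(\cP_u^L)\,du\in[0,aL].
\]

To estimate the average of $\Phi$, fix $u$. Let $(\zeta,\ell)$ have joint law $\chi_\ell(z)\,d\mu_k(z)$, and write $\ell=(q,b,b')$. Let $\mathsf N$ be the atom of $\cP^L_u$ containing $\zeta$. The conditional law of $q$ given $\zeta$ depends only on $\pi\zeta$. So $q$ and $\zeta$ are conditionally independent given $\pi\zeta$, and
\begin{align*}
\sum_\ell\mu_k(\chi_\ell)H_{\mu_k^\ell}(\cP^L_u)=H(\mathsf N|q,b,b')
&\ge H(\mathsf N|q,\pi\zeta)-2\log\#\mathcal A_m\\
&=H_{\mu_k}(\cP_u^L|\pi)-2\log\#\mathcal A_m\\
&\ge L\big(h_{\mu_k}(F,\cP_u)-2/m\big).
\end{align*}
Average over $u$ and apply \eqref{avg}. This gives
\[
\sum_{I\subset J_k}\mathbb EW_I\ge|J_k|\big(h^\eps_{\mu_k}(F)-(2+3a)/m\big).
\]
Since $h^\eps_\mu(F)$ is bounded and affine in $\mu$, \eqref{lln} yields, almost surely,
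\begin{equation}\label{info}
\prod_{I\subset[0,n)}p_I(w_I|u_I)\le\exp\big(-nh^\eps_{\bar\mu_n}(F)+o(n)\big).
\end{equation}

(iii) Call a time $i\in I$ \emph{$r$-critical} if $|d_M(x_i,p)-u_I|\le2r$ for some $p\in E_\eps$. This event has probability at most $4r\#E_\eps/\eps$. Let $W_I$ count the $r$-critical times of $I$. By \eqref{lln}, almost surely, for every rational $r>0$,
\begin{equation}\label{crit}
\text{the $r$-critical times have upper density at most }4r\#E_\eps/\eps.
\end{equation}

By Fubini's theorem we may now fix the parameters $(u_I)$ so that \eqref{stat}, \eqref{info} and \eqref{crit} hold for all $\xi$ in a set $\mathcal G$ with $\mathbb P(\mathcal G)=1$. The words $w_I$ are then independent under $\mathbb P$, with laws $p_I(\cdot|u_I)$.

\emph{Step 5. Mass distribution.} Let $\sigma>0$. Choose $\beta\in(0,\frac12)$ with
\[
-\beta\log\beta-(1-\beta)\log(1-\beta)+\beta a<\sigma.
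\]
Choose a rational $r>0$ such that $4r\#E_\eps/\eps<\beta/2$, and such that $|\psi(\omega',x)-\psi(\omega',y)|\le\sigma$ whenever $d_M(x,y)<r$. Let $\mathcal G_N$ be the set of $\xi\in\mathcal G$ for which the following hold for all $n\ge N$.
\begin{enumerate}
\item At most $\beta n$ times $i<n$ are $r$-critical or satisfy $d_M(x_i,F^i_\omega x(\xi))\ge r$.
\item $\prod_{I\subset[0,n)}p_I(w_I|u_I)\le\exp(-n(h^\eps_{\bar\mu_n}(F)-\sigma))$.
\item $S_n\psi(\omega,x(\xi))\ge n(\bar\mu_n(\psi)-\sigma)$.
\end{enumerate}
By Steps 3 and 4, the sets $\mathcal G_N$ increase to $\mathcal G$.

Let $n\ge N$ and $y\in M$. Suppose that $\xi\in\mathcal G_N$ and $x(\xi)\in B_n(\omega,y,r)$. Let $i\in I\subset[0,n)$ be a time that is not counted in (1). Then $d_M(x_i,F^i_\omega y)<2r$ and $i$ is not $r$-critical, so $c_{u_I}(x_i)=c_{u_I}(F^i_\omega y)$. Thus the word $(w_I)_{I\subset[0,n)}$ differs in at most $\beta n$ places from a word that depends only on $y$. There are at most
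\[
\sum_{j\le\beta n}\binom nj(\#A)^j\le e^{\sigma n}
\]
such words. By (2), each word that arises in this way has probability at most $\exp(-n(h^\eps_{\bar\mu_n}(F)-\sigma))$. By (3), the existence of such a $\xi$ also implies $S_n\psi(\omega,y)\ge n(\bar\mu_n(\psi)-2\sigma)$. So the outer measure $\mathbb P^*$ satisfies
\begin{equation}\label{mass}
\mathbb P^*\{\xi\in\mathcal G_N:\ x(\xi)\in B_n(\omega,y,r)\}\le\exp\big(-n(g_\eps(\bar\mu_n)-4\sigma)+S_n\psi(\omega,y)\big).
\end{equation}

Let $s<\liminf_n g_\eps(\bar\mu_n)-4\sigma$. Take $N$ so large that $\mathbb P^*(\mathcal G_N)>0$ and $g_\eps(\bar\mu_n)-4\sigma>s$ for all $n\ge N$. Summing \eqref{mass} over any cover of $\X$ by balls of order at least $N$ gives $m(\X,s,N,r)\ge\mathbb P^*(\mathcal G_N)>0$. Hence
\[
P^B_r(\X)\ge\liminf_{n\to\infty}g_\eps(\bar\mu_n)-4\sigma.
\]

Finally, let $\X\subset\bigcup_jZ_j$. For some $j$ and $N$, the number $c=\mathbb P^*\{\xi\in\mathcal G_N:x(\xi)\in Z_j\}$ is positive. By \eqref{mass}, $R_n(Z_j,r)\ge c\exp(n(g_\eps(\bar\mu_n)-4\sigma))$ for all $n\ge N$. Hence
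\[
P^P_r(\X)\ge\limsup_{n\to\infty}g_\eps(\bar\mu_n)-4\sigma.
\]
Letting $\sigma\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The upper bounds follow from Proposition \ref{upper} by letting $\eps\to0$ and using $g_\eps\le g$.

For the lower bounds, fix $x^*\in Z$, $\mu^*\in V(\omega,x^*)$ and $\eps>0$. By Lemma \ref{profile}(b), $\mu^*=\int_0^1\gamma^*_s\,ds$ for some profile $\gamma^*$ of $y=(\omega,x^*)$. Apply Proposition \ref{select} with $\Pi$ the identity and $C=I_\Theta$, so that $G=g_\eps$. For every $\gamma\in\T(y)$, Lemma \ref{jensen} gives
\[
\int_0^1g_\eps(\gamma_s)\,ds=g_\eps\Big(\int_0^1\gamma_s\,ds\Big),
\]
and $\int_0^1\gamma_s\,ds\in V(y)$. So we obtain a schedule that satisfies (A) and
\[
\liminf_{n\to\infty}g_\eps(\bar\mu_n)\ge\inf_{V(y)}g_\eps,\qquad\limsup_{n\to\infty}g_\eps(\bar\mu_n)\ge g_\eps(\mu^*).
\]
Averaging (A) over the windows gives $\|\E_n(\omega,x^*)-\bar\mu_n\|\to0$. Since $Z$ is statistical, it contains $\X$. Proposition \ref{realize} now shows that $P^B(Z)\ge\inf_{V(y)}g_\eps$ and $P^P(Z)\ge g_\eps(\mu^*)$. Take suprema, using $g_\eps\to g$ for the packing pressure.

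The last assertion follows from Lemma \ref{trace}(a), fiber-expansiveness and Lemma \ref{scale}. \qed

\subsection{Proof of Theorem \ref{B}}
Using partitions of unity, $\varphi$ is a uniform limit of finite sums of continuous real functions multiplied by fixed vectors. So the map $\mu\mapsto\int\varphi\,d\mu$ is continuous from $Pr(X)$ to the norm topology. Therefore
\[
C=\Big\{\mu\in I_\Theta:\ \int\varphi\,d\mu=\alpha\Big\}
\]
is closed and convex, and $x\in K:=K_{\varphi,\alpha}(\omega)$ if and only if $V(\omega,x)\subset C$. The functions $\Sigma$ and $\Sigma_\eps$ are greater than $-\infty$ exactly on $\pi C$. On this set $-\|\psi\|_\infty\le\Sigma_\eps\le\Sigma$, and $\Sigma_\eps\to\Sigma$ by Lemma \ref{scale}. In particular $\Sigma$ is Borel.

\emph{Necessity and upper bounds.} Let $x\in K$ and $\Gamma\in\T(\omega,x)$. By Lemma \ref{profile}(b), $\frac1t\int_0^t\Gamma_s\,ds\in C$ for all $t\in(0,1]$. Taking differences shows that the average of $\Gamma_s$ over any interval lies in $C$. By Lebesgue's differentiation theorem, $\Gamma_s\in C$ for almost every $s$. With Lemma \ref{profile}(c), this proves that the stated condition is necessary for $K\neq\emptyset$.

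Moreover, $\mu=\int_0^1\Gamma_s\,ds$ satisfies
\[
g_\eps(\mu)=\int_0^1g_\eps(\Gamma_s)\,ds\le\int_0^1\Sigma_\eps(\pi\Gamma_s)\,ds.
\]
As $\Gamma$ varies, $\mu$ runs through $V(\omega,x)$ and $\pi\Gamma$ runs through $\T(\omega)$. Hence
\[
\inf_{V(\omega,x)}g_\eps\le\inf_{\gamma\in\T(\omega)}\int_0^1\Sigma_\eps(\gamma_s)\,ds,\qquad
\sup_{V(\omega,x)}g_\eps\le\sup_{\gamma\in\T(\omega)}\int_0^1\Sigma(\gamma_s)\,ds.
\]
Proposition \ref{upper} gives both upper bounds.

\emph{Sufficiency and lower bounds.} Assume the stated condition, and fix $\eps>0$ and $\gamma^*\in\T(\omega)$. Apply Proposition \ref{select} with $\Pi=\pi$ and $y=\omega$, so that $G=\Sigma_\eps$. The resulting schedule satisfies (B). All $\bar\mu_n$ lie in $C$, so $\X\subset K$. By Proposition \ref{realize}, $K\neq\emptyset$ and
\[
P^B(K)\ge\inf_{\gamma\in\T(\omega)}\int_0^1\Sigma_\eps(\gamma_s)\,ds,\qquad P^P(K)\ge\int_0^1\Sigma_\eps(\gamma^*_s)\,ds.
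\]
In the first inequality, take the supremum over $\eps$. In the second, let $\eps\to0$, apply Fatou's lemma, and take the supremum over $\gamma^*$.

The last two assertions follow from Lemmas \ref{scale} and \ref{trace}(b). \qed

\subsection{Proof of Corollary \ref{C1}}
If $\omega$ is generic for $\nu$, its only profile is the constant path $\nu$. Since $\sup_\eps\Sigma_\eps(\nu)=\Sigma(\nu)$, Theorem \ref{B} gives the equalities. All three terms are $-\infty$ when the level set is empty.

If $\omega$ is not generic for $\nu$, choose $f\in C(\Omega)$ whose averages along the orbit of $\omega$ do not converge to $\nu(f)$. Take $\varphi=f\circ\pi$ and $\alpha=\nu(f)$. The level set is empty. But $\Sigma(\nu)>-\infty$, because $\nu$ has an invariant lift.

Under (C.1), every $\omega$ is generic for the unique invariant measure, and every $\mu\in I_\Theta$ projects to that measure. Under (C.2), the supremum defining $\Sigma$ is attained, by Lemma \ref{scale}. This gives the last assertion. \qed

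\subsection{Proof of Corollary \ref{C2}}
By Theorem \ref{A}, it is enough to find one point $x$ with $V(\omega,x)=\mathcal K$. Proposition \ref{select}, applied with $\Pi=\pi$ and $C=\{\mu\in I_\Theta:\pi\mu=\nu\}$, provides windows with $\E_{J_k}(\omega)\to\nu$. We keep these windows and choose new measures.

Since $\mathcal K$ is compact and connected, there is a sequence $(\lambda_j)$ in $\mathcal K$ such that $\|\lambda_{j+1}-\lambda_j\|\to0$ and every tail is dense in $\mathcal K$. Choose $0=k_0<k_1<\cdots$ with $n_{k_j}/n_{k_{j+1}}\to0$, and put $\mu_k=\lambda_j$ for $k_j\le k<k_{j+1}$. Then $\|\bar\mu_n-\lambda_j\|\to0$ as $j\to\infty$, uniformly for $n_{k_j}\le n\le n_{k_{j+1}}$. So the set of limit points of $\bar\mu_n$ is $\mathcal K$. This schedule satisfies (B), and any point of $\X$ has the required property. \qed

\section{Proof of Lemmas}\label{lemmas}
\subsection{Proof of Lemmas in Section 1}

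\begin{proof}[Proof of Lemma \ref{trace}]
Write $\omega_i=\theta^i\omega$.

(a) Let $e_i\to0$. Split $T_{x_i}M$ according to $E^s\oplus E^u$ at $(\omega_i,x_i)$. Use the norm $|v|=\max\{|v^s|,|v^u|\}$, which is uniformly equivalent to the Riemannian norm. Fix $\lambda'\in(\lambda,1)$ and $\kappa\in(0,1-\lambda')$.

The splitting and the derivatives of $F_\omega$ are uniformly continuous. So there are $\rho>0$ and $i_0$ such that, for $i\ge i_0$ and $|v|\le\rho$,
\[
\exp_{x_{i+1}}^{-1}F_{\omega_i}\exp_{x_i}v=(A_i^sv^s,A_i^uv^u)+N_i(v).
\]
Here $A^s_i$ and $A^u_i$ are the diagonal blocks of the derivative at $0$, and
\[
\|A_i^s\|,\ \|(A^u_i)^{-1}\|\le\lambda',\qquad\mathrm{Lip}(N_i)\le\kappa,\qquad|N_i(0)|\le(1-\lambda'-\kappa)\rho,\qquad N_i(0)\to0.
\]
Consider the sequences $(v_i)_{i\ge i_0}$ with $|v_i|\le\rho$ and $v_i\to0$. They form a complete space in the supremum metric. The formulas
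\[
\tilde v^s_{i_0}=0,\qquad\tilde v^s_{i+1}=A^s_iv^s_i+N_i(v_i)^s,\qquad\tilde v^u_i=(A^u_i)^{-1}\big(v^u_{i+1}-N_i(v_i)^u\big)
\]
define a map of this space into itself, with Lipschitz constant at most $\lambda'+\kappa<1$. Its fixed point satisfies $F_{\omega_i}\exp_{x_i}v_i=\exp_{x_{i+1}}v_{i+1}$. So the point $x=(F^{i_0}_\omega)^{-1}\exp_{x_{i_0}}v_{i_0}$ satisfies $d_M(F^i_\omega x,x_i)\to0$.

(b) Let $\frac1n\sum_{i<n}e_i\to0$. Let $s_m\ge1$ be the specification gap for precision $2^{-m}$, and put $L_m=(m+1)s_m$. Define
\[
\Delta_m(i)=\max_{0\le j<L_m}d_M(F^j_{\omega_i}x_i,x_{i+j}).
\]
The errors $e_i$ tend to $0$ along a set of density one, and the maps $F_{\omega_i}$ are equicontinuous. Hence $\frac1n\sum_{i<n}\Delta_m(i)\to0$ for each $m$. Choose $T_1<T_2<\cdots$ such that $T_m\ge L_m$, such that $L_m$ divides $T_{m+1}-T_m$, and such that
\[
L_m\sum_{i<n}\Delta_m(i)\le2^{-m}n\qquad(n\ge T_m).
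\]
Cut $[T_m,T_{m+1})$ into blocks of length $L_m$. On the block starting at $i$, put $y_t=F^{t-i}_{\omega_i}x_i$. For $t<T_1$ put $y_t=x_t$. The times in $[T_m,T_{m+1})$ contribute at most $2^{-m}n$ to $\sum_{t<n}d_M(x_t,y_t)$, and each fixed $m$ contributes a bounded amount. So this sum is $o(n)$.

Delete the first $s_m$ times of each block in $[T_m,T_{m+1})$. The deleted times have density zero, because $s_m/L_m\to0$ and $s_m/T_m\to0$.

Start with any $p_0\in M$. By specification, choose $p_m$ whose orbit is $2^{-m}$-close to the orbit of $p_{m-1}$ on $[0,T_m)$, and $2^{-m}$-close to $(y_t)$ at the remaining times of $[T_m,T_{m+1})$. The points $p_m$ converge to some $x$. At the remaining times of $[T_m,T_{m+1})$ we have $d_M(F^t_\omega x,y_t)\le2^{1-m}$. Thus $x$ traces $(y_t)$, and hence it traces $(x_t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
We may take $\psi=0$. Let $A$ be the set of subsets of $E_\eps$, and put $\mathbf c_u^L(\omega,x)=(c_u(F^i_\omega x))_{i<L}\in A^L$. Clearly $0\le h^\eps_\mu(F)\le\min\{\log\#A,h_\mu(F)\}$.

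Call a continuous map $q$ from $\Omega$ to the strictly positive probability vectors on $A^L$ a \emph{kernel}. Put
\[
\phi_{q,u}(\omega,x)=-\log q(\omega)\big(\mathbf c^L_u(\omega,x)\big)\ge0.
\]
Then
\begin{equation}\label{kernel}
H_\mu(\cP^L_u|\pi)=\inf_q\mu(\phi_{q,u}).
\end{equation}
Indeed, the inequality $\le$ is Gibbs' inequality. For the converse, mix the conditional law of $\mathbf c_u^L$ given $\omega$ with a small multiple of the uniform vector. Then approximate the result in $L^1(\pi\mu)$ by kernels that are uniformly bounded below. Countably many kernels suffice in \eqref{kernel}, so its left side is Borel in $u$.

Call $u$ \emph{regular} for $\mu\in I_\Theta$ if $\mu\{(\omega,x):d_M(x,p)=u\}=0$ for all $p\in E_\eps$. All but countably many $u$ are regular. For regular $u$, invariance shows that the bounded function $\phi_{q,u}$ is continuous at $\mu$-almost every point. Hence
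\begin{equation}\label{cont}
\mu'\mapsto\mu'(\phi_{q,u})\quad\text{is continuous at $\mu$, as a function on }Pr(X).
\end{equation}
By \eqref{kernel}, \eqref{cont} and the reverse Fatou lemma, the function
\[
a_L(\mu)=\frac1\eps\int_\eps^{2\eps}H_\mu(\cP_u^L|\pi)\,du
\]
is upper semicontinuous on $I_\Theta$. Therefore so is $h^\eps_\mu(F)=\inf_La_L(\mu)/L=\lim_La_L(\mu)/L$. Affinity follows from the standard inequalities
\[
0\le a_L(t\mu+(1-t)\mu')-ta_L(\mu)-(1-t)a_L(\mu')\le\log2.
\]

Two points of the same atom of $\cP_u$ are at distance less than $4\eps$. For any finite Borel partition $\mathcal R$ of $M$,
\[
h_\mu(F,\mathcal R)\le h_\mu(F,\cP_u)+H_\mu(\mathcal R|\cP_u).
\]
By regularity of the marginal of $\mu$ on $M$, the last term tends to $0$ as $\eps\to0$, uniformly in $u$. So $h^\eps_\mu(F)\to h_\mu(F)$.

Finally, suppose that $\Theta$ is fiber-expansive and $4\eps<\eta$. Then the base coordinate and the partitions $\Theta^{-i}\cP_u$, $i\in\mathbb Z$, together separate points. So they generate the Borel $\sigma$-algebra. The relative Kolmogorov--Sinai theorem (see \cite[Section 1.1]{KL}) gives $h_\mu(F,\cP_u)=h_\mu(F)$.
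\end{proof}

\subsection{Proof of Lemmas in Section \ref{prelim}}

\begin{proof}[Proof of Lemma \ref{profile}]
(a) Every path gives zero mass to $\{t\}\times Y$. So $\gamma^j\to\gamma$ implies $\int_0^t\gamma^j_s(f)\,ds\to\int_0^t\gamma_s(f)\,ds$ for all $t$ and all $f\in C(Y)$. These functions of $t$ are uniformly Lipschitz, so the convergence is uniform in $t$. This gives $D(\gamma^j,\gamma)\to0$. The second claim follows by compactness of the space of paths.

(b) Up to an error of norm at most $2/N$, the measure $\int_0^t\gamma^{y,N}_s\,ds$ equals $t\,\E_{\lfloor tN\rfloor}(y)$. By (a) and compactness, this gives both statements about $V(y)$. In particular $\int_0^t\gamma_s\,ds$ is invariant for all $t$, and it equals $t\nu$ if $y$ is generic for $\nu$. The remaining claims follow by differentiating in $t$ against the countably many functions $f_j$.

(c) We have $\pi\gamma^{(\omega,x),N}=\gamma^{\omega,N}$. The claim follows by passing to subsequences.
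\end{proof}

\begin{proof}[Proof of Lemma \ref{jensen}]
By the Hahn--Banach theorem, $G$ is the infimum of its continuous affine majorants. This gives the inequality.

Now let $G$ be affine. Let $\gamma^{(j)}_s$ be the average of $\gamma$ over the dyadic interval of length $2^{-j}$ containing $s$. Then $G(\int\gamma_s\,ds)=\int G(\gamma^{(j)}_s)\,ds$, and $\gamma_s^{(j)}\to\gamma_s$ for almost every $s$. Upper semicontinuity and the reverse Fatou lemma give the opposite inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
We use the notation of the proof of Lemma \ref{scale}. Write $t=t_1+t_2$ with $t_1>h^\eps_\mu(F)$ and $t_2>\mu(\psi)$. Choose $u$ regular for $\mu$ with $h_\mu(F,\cP_u)<t_1$. By \eqref{kernel}, there are $L$ and a kernel $q$ with $\mu(\phi_{q,u})<Lt_1$. By \eqref{cont}, $\mu$ has an open neighborhood $U$ on which $\mu'(\phi_{q,u})<Lt_1$ and $\mu'(\psi)<t_2$.

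Fix $\omega$ and $n$. For $0\le\rho<L$, consider the blocks $[i,i+L)\subset[0,n)$ with $i\equiv\rho\pmod L$. Let $Q_\rho$ be the product probability on $A^n$ that equals $q(\theta^i\omega)$ on each such block, and is uniform on the other coordinates. There are fewer than $2L$ of these other coordinates.

Suppose that $\E_n(\omega,x)\in U$. Then $S_n\phi_{q,u}(\omega,x)<nLt_1$. Since $\phi_{q,u}\ge0$, for some $\rho$ the sum of $\phi_{q,u}(\Theta^i(\omega,x))$ over the starting times $i$ of these blocks is less than $nt_1$. For this $\rho$,
\[
Q_\rho\big(\mathbf c^n_u(\omega,x)\big)\ge(\#A)^{-2L}e^{-nt_1}.
\]
Hence $\mathbf c^n_u(\omega,x)$ takes at most $L(\#A)^{2L}e^{nt_1}$ values on the set $\{x:\E_n(\omega,x)\in U\}$. For each value choose one point $y$ of this set. The balls $B_n(\omega,y,4\eps)$ cover the set, and each center satisfies $S_n\psi(\omega,y)<nt_2$. The lemma follows with $c=L(\#A)^{2L}$.
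\end{proof}

\begin{thebibliography}{99}
\bibitem{BRS} B. B\'ar\'any, M. Rams and R. Shi, On the multifractal spectrum of weighted Birkhoff averages, arXiv:2006.06774.
\bibitem{Bo} R. Bowen, Topological entropy for noncompact sets, Trans. Amer. Math. Soc. 184 (1973), 125--136.
\bibitem{Do} T. Downarowicz, \emph{Entropy in Dynamical Systems}, Cambridge University Press, 2011.
\bibitem{Do2} T. Downarowicz, Lifting generic points II, arXiv:2612.05116.
\bibitem{DW} T. Downarowicz and B. Weiss, Lifting generic points, Ergodic Theory Dynam. Systems 44 (2024), 2565--2580.
\bibitem{Fa} A. Fan, Multifractal analysis of weighted ergodic averages, arXiv:2004.03795.
\bibitem{FLP} A. Fan, L. Liao and J. Peyri\`ere, Generic points in systems of specification and Banach valued Birkhoff ergodic average, Discrete Contin. Dyn. Syst. 21 (2008), 1103--1128.
\bibitem{FH} D.-J. Feng and W. Huang, Variational principles for topological entropies of subsets, J. Funct. Anal. 263 (2012), 2228--2254.
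\bibitem{FS} D.-J. Feng and L. Shu, Multifractal analysis for disintegrations of Gibbs measures and conditional Birkhoff averages, Ergodic Theory Dynam. Systems 29 (2009), 885--918.
\bibitem{FKOT} M. Fory\'s-Krawiec, J. Kupka, P. Oprocha and X. Tian, On entropy of $\Phi$-irregular and $\Phi$-level sets in maps with the shadowing property, arXiv:1909.08463.
\bibitem{Gu} R. Gu, The asymptotic average shadowing property and transitivity, Nonlinear Anal. 67 (2007), 1680--1689.
\bibitem{Ka} T. Kamae, Normal numbers and ergodic theory, Lecture Notes in Math. 550, Springer, 1976, 253--269.
\bibitem{KL} Y. Kifer and P.-D. Liu, Random dynamics, in \emph{Handbook of Dynamical Systems}, Vol. 1B, Elsevier, 2006, 379--499.
\bibitem{KKO} M. Kulczycki, D. Kwietniak and P. Oprocha, On almost specification and average shadowing properties, Fund. Math. 224 (2014), 241--278.
\bibitem{KLO} D. Kwietniak, M. \L\c{a}cka and P. Oprocha, Generic points for dynamical systems with average shadowing, arXiv:1603.04091.
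\bibitem{LL} N. Liu and X. Liu, On the variational principle for a class of skew product transformations, arXiv:2406.16883.
\bibitem{LZZ} X. Liu, X. Zhou and X. Zhou, Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property, arXiv:2611.10350.
\bibitem{Na} C. Nan, Nonlinear thermodynamic formalism and entropy spectra for random dynamical systems, arXiv:2612.37352.
\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, Ergodic Theory Dynam. Systems 27 (2007), 929--956.
\bibitem{Pi} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.
\bibitem{TV} F. Takens and E. Verbitskiy, On the variational principle for the topological entropy of certain non-compact sets, Ergodic Theory Dynam. Systems 23 (2003), 317--348.
\bibitem{Th} D. Thompson, A variational principle for topological pressure for certain non-compact sets, J. Lond. Math. Soc. 80 (2009), 585--602.
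\bibitem{ZCC} X. Zhou, E. Chen and W.-C. Cheng, Packing entropy and divergence points, Dyn. Syst. 27 (2012), 387--402.
\end{thebibliography}

\end{document}
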